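\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

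\title[Campana weak approximation over number fields]{Campana weak approximation over number fields for $\PP^1$-towers, flag varieties and del Pezzo orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an iterated $\PP^1$-fibration of any dimension, or a split complete flag variety, over a number field. We prove weak approximation for the Campana points of every orbifold $(X,\Delta)$ with $-(K_X+\Delta)$ nef. This covers all Fano and all Calabi--Yau orbifold structures on these varieties, and in particular all split del Pezzo orbifolds of degree at most $8$. We also prove that every special orbifold on $(\PP^1)^n$ has Zariski dense Campana points, as conjectured by Campana. No extension of the ground field is needed, and the points can be made to avoid any closed subset of codimension two modulo almost all primes.
\end{abstract}

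\maketitle
\tableofcontents

\section{Introduction}

\subsection{Campana points}

Let $k$ be a number field. A \emph{Campana pair} $(X,\Delta)$ consists of a smooth projective $k$-variety $X$ and a divisor
\[
\Delta=\sum_D\Bigl(1-\frac1{m(D)}\Bigr)D .
\]
Here $D$ runs over the prime divisors of $X$, and the \emph{multiplicities} $m(D)$ are positive integers, almost all equal to $1$. The pair is a \emph{Campana orbifold} if $\Delta_{\kb}$ has strict normal crossings support. Such an orbifold is \emph{Fano} if $-(K_X+\Delta)$ is ample, and \emph{Calabi--Yau} if $K_X+\Delta\equiv0$.

Fix a finite set $S$ of places and a proper model over $\OO_{k,S}$. A rational point is a \emph{Campana point} if, at each place outside $S$, its intersection number with each $D$ is either zero or at least $m(D)$.

\subsection{Campana's conjecture on Campana points}

Over the function field of a complex curve, Chen, Lehmann and Tanimoto \cite{CLT} reduced weak approximation for Campana points, at places of good reduction, to the existence of suitable Campana rational curves. Dandapat \cite{Dan} constructed these curves on del Pezzo orbifolds of degree at most $6$, and on those with irreducible boundary. Chen and Tseng \cite{CT} have since constructed them on all Fano orbifolds. The arithmetic problem on which this theory is modelled remains open.

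\begin{conjecture}[Campana \cite{Cam}; see {\cite[\S1]{Wei1}}]\label{conj}
A Campana orbifold over a number field has potentially dense Campana points if and only if it is special. In particular, Fano and Calabi--Yau orbifolds have potentially dense Campana points.
\end{conjecture}

Here \emph{special} means that there is no orbifold fibration onto a positive dimensional base of general type. In the Fano case, the log Manin conjecture of \cite{PSTV} assumes more than density: it takes as a hypothesis that the Campana points are not thin.

\subsection{Weak approximation for Campana points}

Following Nakahara and Streeter \cite{NS}, a model satisfies \emph{Campana weak approximation} if its Campana points are dense in the product of its sets of local Campana points. We say that $(X,\Delta)$ satisfies it if every model does, for every $S$. The Campana points of a model are then Zariski dense and not thin whenever they exist everywhere locally \cite[Theorem~1.1]{NS}. Local existence is automatic once $S$ is large.

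The property is known for $\PP^n$ with at most $n+1$ general hyperplanes \cite{NS}, for $\PP^n$ with one quadric \cite{MNS}, and for split toric varieties with toric boundary \cite{Moe}. The closest earlier work is that of Wei. In \cite{Wei1} he treats all Fano orbifold structures on $\PP^1$, and $\PP^n$ with either $n+3$ hyperplanes or two quadrics, all of multiplicity $2$. In \cite{Wei2} he treats $d$-dimensional quadrics with $d$ hyperplane sections. In dimension at least two, each of these results concerns a boundary of a prescribed shape.

\subsection{Main results}

\begin{definition}
A smooth projective variety $X$ is a \emph{$\PP^1$-tower} if there are surjective morphisms of smooth projective varieties
\[
X=X_n\xrightarrow{f_n}X_{n-1}\longrightarrow\cdots\xrightarrow{f_1}X_0=\operatorname{Spec}k
\]
such that the generic fibre of each $f_j$ is isomorphic to $\PP^1_{k(X_{j-1})}$.
\end{definition}

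The $f_j$ need not be smooth or flat. Examples are Bott towers, Bott--Samelson varieties and $\overline M_{0,n}$. Any smooth projective variety with a birational morphism to a tower is again a tower.

We prove a property which we call \emph{pure approximation} (Definition~\ref{def:pure}). It is Campana weak approximation together with the freedom to avoid any given closed subset of codimension two modulo almost all primes.

\begin{thmA}\label{A}
Let $X$ be a $\PP^1$-tower over a number field. Let $(X,\Delta)$ be a Campana orbifold, or more generally a log canonical Campana pair, with $-(K_X+\Delta)$ nef. Then $(X,\Delta)$ satisfies pure approximation, and hence Campana weak approximation.
\end{thmA}

\begin{corA}\label{B}
Let $(X,\Delta)$ be a two-dimensional Campana orbifold with $-(K_X+\Delta)$ nef.
\begin{enumerate}
\item If $X$ is $\PP^1\times\PP^1$, or the blow-up of $\PP^2$ in a non-empty set of $k$-points, then $(X,\Delta)$ satisfies Campana weak approximation. This includes every split del Pezzo orbifold of degree at most $8$.
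\item If $X_{\kb}$ is any rational surface other than $\PP^2$, the same holds over every sufficiently large finite extension of $k$.
\end{enumerate}
\end{corA}

\begin{thmA}\label{C}
Let $G$ be a split semisimple group over $k$ and let $P$ be a parabolic subgroup. Let $(G/P,\Delta)$ be a Campana pair with $\Delta\cdot\ell\le2$ for every Schubert line $\ell$. Then $(G/P,\Delta)$ satisfies pure approximation. In particular, this holds for every Campana pair on a split complete flag variety with $-(K+\Delta)$ nef.
\end{thmA}

On products of lines we obtain the whole of the density half of Conjecture~\ref{conj}.

\begin{thmA}\label{D}
Every special Campana orbifold on $(\PP^1_k)^n$ satisfies pure approximation.
\end{thmA}

\begin{thmA}\label{E}
Let $H_1,\dots,H_n\subset\PP^n_k$ be hyperplanes meeting in a single point $o$, with multiplicities $m_i\le m$, where $m\ge1$. Let $(\PP^n,\Delta')$ be a Campana pair with $o\notin\Supp\Delta'$ and $\deg\Delta'\le1+1/m$. Then $\bigl(\PP^n,\sum_i(1-1/m_i)H_i+\Delta'\bigr)$ satisfies Campana weak approximation.
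\end{thmA}

The cases $m=2$ and $m=1$ contain Theorems 1.2 and 1.3 of \cite{Wei1}, respectively. For a concrete instance of $m=1$, let $F$ be any non-zero integral quartic form in $n+1$ variables. Suppose that for each prime $p$ some primitive $p$-adic vector $\mathbf x$ has $v_p(F(\mathbf x))\ne1$. Then the primitive integer vectors at which $F$ is squarefull are dense in $\PP^n(\R)$. The analogous statement holds for cubefull values of cubic forms.

\subsection{Strategy of the proof}

We start from an observation in \cite{Dan}: ampleness of $-(K_X+\Delta)$ makes the general fibre of a conic bundle a spherical orbifold line. If the divisor is only nef, the fibre can be Euclidean, and the construction of rational curves breaks down. Over a number field both kinds of fibre are usable. The proof has three steps.

\begin{enumerate}
\item[(i)] \emph{Orbifold lines.} The spherical case is Wei's theorem. In the Euclidean case we follow his pattern: first approximate by an arbitrary rational point, then repair it at the primes where it meets the boundary. The repair is made by a Latt\`es map. Multiples of points on elliptic curves were used in this way to produce powerful numbers in \cite{Nit,BBC}. The difficulty is to keep control of the archimedean places during the repair. For this we use the algebraic subgroup theorem, whose application to real density questions is due to Waldschmidt \cite{Wal94}.

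\item[(ii)] \emph{A fibration theorem.} We adapt Skorobogatov's method of split fibres \cite{Sko} to Campana points. A Campana point of the base may fail to lift at a prime where it reduces into a certain set of codimension two. We therefore carry purity, in the sense of \cite{CLX}, through the induction.

\item[(iii)] \emph{The boundaries on the bases.} The pairs induced on the $X_j$ are not assumed to have normal crossings or nef anticanonical class. We only need their boundaries to have degree at most $2$ on the fibres of $f_j$. This follows from the canonical bundle formula, applied directly to $X\to X_j$.
\end{enumerate}

\begin{remark}
We do not prove Conjecture~\ref{conj} for all Fano orbifolds. Among surfaces, the structures on $\PP^2$ outside Theorem~\ref{E} are not treated. Examples are a quintic of multiplicity $2$, and four lines of multiplicities $(2,3,7,41)$. We also prove nothing about the non-density half of the conjecture.
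\end{remark}

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} defines pure approximation and states the three main external results that we use. Section~\ref{sec:lines} treats orbifold lines. Section~\ref{sec:wa} proves the fibration theorem and the results above.

\subsection*{Conventions}

Varieties are geometrically integral, but prime divisors need only be irreducible over $k$. The empty set has codimension at least two. Finite sets of places always contain the archimedean ones. For a smooth variety $X$, a non-empty open subset of $X(k_v)$ is Zariski dense, and we use this without comment.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pure approximation}

Choose a projective model of $X$ over a ring of $S$-integers. For a closed subset $W\subset X$, a place $v\notin S$ and $P\in X(k_v)$, let $n_v(W,P)\in\Z_{\ge0}\cup\{\infty\}$ be the colength of the pullback to $\OO_v$ of the ideal of the closure of $W$. For $Z\subset X$ closed of codimension at least two, put
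\[
\cA_v(\Delta,Z)=\left\{P\in X(k_v)\ \middle|\
\begin{array}{l}
n_v(Z,P)=0,\text{ and for each component $D$ of $\Delta$}\\
\text{either }n_v(D,P)=0\text{ or }n_v(D,P)\ge m(D)
\end{array}\right\}.
\]
This set is open. For almost all $v$ it is independent of the model, and it is non-empty by the Lang--Weil estimate and Hensel's lemma.

\begin{definition}\label{def:pure}
A \emph{$Z$-condition} is a family of non-empty open sets $\Omega_v\subset X(k_v)$, indexed by all places, with $\Omega_v\supset\cA_v(\Delta,Z)$ for almost all $v$. The pair $(X,\Delta)$ satisfies \emph{approximation off $Z$} if for every $Z$-condition some point of $X(k)$ lies in all the $\Omega_v$. It satisfies \emph{pure approximation} if this holds for every closed $Z$ of codimension at least two.
\end{definition}

\begin{remark}\label{rem:CWA}
In \cite{NS,Wei1} the Campana inequalities are imposed on each $k_v$-irreducible component of $D$ separately. Suppose that $Z$ contains the singular locus of each component $D$ of $\Delta$. For almost all $v$, a point with $n_v(Z,P)=0$ meets at most one geometric component of each $D$. So $\cA_v(\Delta,Z)$ consists of local Campana points in either convention. The sets of local Campana points are open, so approximation off $Z$ implies Campana weak approximation in either convention.
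\end{remark}

\begin{lemma}\label{lem:descent}
Let $(X',\Delta')$ and $(X,\Delta)$ be Campana pairs, let $g:X'\to X$ be a surjective morphism, and let $Z\subset X$ be closed of codimension at least two. Assume that:
\begin{enumerate}
\item $g(X'(k_v))$ is dense in $X(k_v)$ for all $v$;
\item for each component $D$ of $\Delta$, every component of $g^{-1}(D)$ has multiplicity at least $m(D)$ in the pair $(X',\Delta')$;
\item $g^{-1}(Z)$ has codimension at least two.
\end{enumerate}
If $(X',\Delta')$ satisfies pure approximation, then $(X,\Delta)$ satisfies approximation off $Z$.
\end{lemma}

\begin{proof}
Write $g^*D=\sum a_iD_i'$. For almost all $v$ we have $n_v(D,g(P))=\sum a_in_v(D_i',P)$, and $g$ maps $\cA_v(\Delta',g^{-1}Z)$ into $\cA_v(\Delta,Z)$. Hence the preimage of a $Z$-condition is a $g^{-1}(Z)$-condition.
\end{proof}

\subsection{Spherical orbifold lines}

On a curve the only possible $Z$ is empty. Taking $S$ large in Wei's theorem gives the following.

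\begin{theorem}[{\cite[Theorem~1.1]{Wei1}}]\label{thm:wei}
If $\deg\Delta<2$, then $(\PP^1_k,\Delta)$ satisfies pure approximation.
\end{theorem}

\subsection{The algebraic subgroup theorem}

We use the following case of \cite[Theorems~1.1 and 4.1]{Wal88}; see also \cite{RW}.

\begin{theorem}[Waldschmidt]\label{thm:wal}
Let $A$ be an abelian variety of dimension $d\ge1$ over $\Qb\subset\CC$. Let $V\subset\Lie A(\CC)$ be a complex hyperplane which contains the Lie algebra of no non-zero abelian subvariety. Then the group $\{y\in V:\exp y\in A(\Qb)\}$ has rank at most $2d^2$.
\end{theorem}

\subsection{The canonical bundle formula}

\begin{theorem}\label{thm:cbf}
Let $(Y,\Theta)$ be a projective log canonical pair over $\kb$, with $\Theta$ an effective $\Q$-divisor and $-(K_Y+\Theta)$ nef. Let $g:Y\to\PP^1$ be a surjective morphism with connected fibres. Let $t_c$ be the log canonical threshold of $g^*c$ with respect to $(Y,\Theta)$. Then $\sum_c(1-t_c)\le2$.
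\end{theorem}

This is \cite[Theorem~1.4]{Fil} for the generalized pair with nef part $-(K_Y+\Theta)$. Indeed, that theorem gives $K_{\PP^1}+\sum_c(1-t_c)c+M\sim_\Q0$ with $M$ nef. Each term $1-t_c$ is non-negative because $\Theta$ is effective.

\section{Campana points on orbifold lines}\label{sec:lines}

In \S\S\ref{ss:lemmas}--\ref{ss:arch} we fix a pair $(\PP^1_k,\Delta)$ with $\deg\Delta=2$. Its geometric multiplicities are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $r$ be the largest multiplicity.

\subsection{Lemmas}\label{ss:lemmas}

Up to isomorphism there is a unique cyclic cover $x:E\to\PP^1_{\kb}$ of degree $r$ with ramification index $m(a)$ above each point $a$. Indeed, up to a unit of $\Z/r$, its Kummer exponents must be $(1,1,1,1)$, $(1,1,1)$, $(2,1,1)$ or $(3,2,1)$, respectively. The curve $E$ has genus one. We take a totally ramified point as origin, so that the deck group $\Gamma$ acts by group automorphisms. The set $R$ of ramification points lies in $E[6]$, since $1-\zeta$ divides $6$ for each $\zeta\in\Gamma\setminus\{1\}$.

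For $n\equiv1\pmod 6$, define the Latt\`es map $\varphi_n:\PP^1\to\PP^1$ by $\varphi_n(x(Q))=x(nQ)$.

\begin{lemma}\label{lem:lattes}
The map $\varphi_n$ is defined over $k$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Gal(\kb/k)$. By uniqueness of the cover there is an isomorphism of curves $h:E^\sigma\to E$ with $x\circ h=x^\sigma$. It is a group isomorphism followed by translation by $h(0)\in R\subset E[6]$. Thus $h$ commutes with multiplication by $n$, and $\varphi_n^\sigma=\varphi_n$.
\end{proof}

Let $L/k$ be a finite extension over which $E$, $x$ and the points of $R$ are defined. Fix a finite set $S_0$ of places of $k$ containing those which divide $6$ or ramify in $L$. Enlarge it so that, over $\OO_{L,S_0}$:
\begin{itemize}
\item $E$ has good reduction, and $x$ extends to a finite morphism which is \'etale outside $R$;
\item the points of $R$ give disjoint sections, as do the geometric points of $\Supp\Delta$;
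\item $x^*a=m(a)\sum_{T\in x^{-1}(a)}T$ for each geometric point $a$ of $\Supp\Delta$.
\end{itemize}
We write $\cA_v=\cA_v(\Delta,\emptyset)$. All integers $n$ below are congruent to $1$ modulo $6$.

\begin{lemma}\label{lem:finite}
Let $v$ be a finite place of residue characteristic $p$.
\begin{enumerate}
\item If $v\notin S_0$ and $P\in\PP^1(k_v)$ does not meet $\Supp\Delta$ modulo $v$, then $\varphi_n(P)\in\cA_v$ for all $n$.
\item If $v\notin S_0$ and $P\in\PP^1(k_v)$ meets $\Supp\Delta$ modulo $v$, then $\varphi_n(P)\in\cA_v$ whenever $n$ is divisible by a sufficiently large power of $p$.
\item Let $\Omega_v\subset\PP^1(k_v)$ be non-empty and open. There are a non-empty open set $\Omega_v'\subset\Omega_v$ and a positive multiple $N_v$ of $6$ such that $\varphi_n(\Omega'_v)\subset\Omega_v$ for all $n\equiv1\pmod{N_v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $\kb$ in $\overline{k_v}$. For (1) and (2), write $P=x(Q)$.

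(1) The cover is \'etale above the reduction of $P$, so $Q$ is defined over an unramified extension of $k_v$. The same is then true of $nQ$, and it is true of the points of $R$. The formula for $x^*a$ shows that the intersection number of $x(nQ)$ with $a$ is infinite or a multiple of $m(a)$.

(2) The point $Q$ has the same reduction as some $T\in R$. Since $nT=T$, we have $nQ-T=n(Q-T)$. This lies in the formal group and tends to $0$ as $n\to0$ in $\Z_p$. Hence $\varphi_n(P)$ tends to $x(T)$. Its intersection number with $x(T)$ tends to infinity, and it meets no other boundary point.

(3) Choose a point of $\Omega_v\setminus\Supp\Delta$ and a lift $Q_v\in E(F)$, where $F\supset L$ is a finite extension of $k_v$. For a small open subgroup $U\subset E(F)$, the set $x(Q_v+U)$ is open in $\PP^1(F)$, and $\Omega'_v=x(Q_v+U)\cap\PP^1(k_v)$ lies in $\Omega_v$. Put $N_v=6\,[E(F):U]$. Multiplication by any $n\equiv1\pmod{N_v}$ maps $Q_v+U$ into itself.
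\end{proof}

\begin{lemma}\label{lem:torus}
Let $\mathbb T$ be a compact real torus and let $J\subset\mathbb T$ be non-empty and open. There is a finite set $\Xi$ of non-trivial characters of $\mathbb T$ with the following property. If no character in $\Xi$ is trivial on a subtorus $H$, then every coset of $H$ meets $J$.
\end{lemma}

\begin{proof}
Choose a continuous function $\psi$ supported in $J$ with mean $1$, and a trigonometric polynomial $\psi'$ with $|\psi-\psi'|<1/3$. Let $\Xi$ be the set of non-trivial characters occurring in $\psi'$. The mean of $\psi'$ over a coset of $H$ is its constant term, which is within $1/3$ of $1$. So the mean of $\psi$ over that coset is non-zero.
\end{proof}

\subsection{The archimedean places}\label{ss:arch}

Lemma~\ref{lem:finite} confines $n$ to an arithmetic progression which depends on the point being repaired. We therefore need a point that works for all progressions at once.

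\begin{proposition}\label{prop:arch}
For each $v\mid\infty$ let $\Omega_v\subset\PP^1(k_v)$ be non-empty and open. There is a positive multiple $e$ of $6$ with the following property. Given non-empty open sets $\Omega_v'\subset\PP^1(k_v)$ at finitely many finite places, there is $P\in\PP^1(k)\setminus\Supp\Delta$, lying in all the $\Omega'_v$, such that every infinite arithmetic progression in $1+e\Z$ contains an $n$ with $\varphi_n(P)\in\Omega_v$ for all $v\mid\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: a real torus.} For each $v\mid\infty$ fix an embedding $\kb\to\CC$ inducing $v$, and let $x_v:E_v\to\PP^1$ be the resulting cover. Shrink $\Omega_v$ to an interval or a disc disjoint from $\Supp\Delta$. Let $I_v\subset E_v(\CC)$ be one sheet of $x_v$ above it.

If $v$ is complex, put $\mathbb T_v=E_v(\CC)$. Suppose that $v$ is real. By uniqueness of the cover, complex conjugation lifts to an antiholomorphic automorphism $c$ of $E_v(\CC)$. After composing with an element of $\Gamma$, we may assume that $c$ fixes $I_v$ pointwise. Write $c=c_0+c(0)$, where $c_0$ is an antiholomorphic group automorphism and $c(0)\in E_v[6]$. The fixed group of $c_0$ has real dimension at most one, and it contains $I_v-I_v$ and $6I_v$. Its identity component $\mathbb T_v$ is therefore a circle, and $I_v$ is open in a coset of $\mathbb T_v$.

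Put $\mathbb T=\prod\mathbb T_v$ and $I=\prod I_v$. Choose a positive multiple $e$ of $6$ with $eI\subset\mathbb T$. Fix $\theta_0\in I$, and let $\Xi$ be given by Lemma~\ref{lem:torus} for $J=I-\theta_0$. A point $P\in\PP^1(k)$ lying in all the archimedean $\Omega_v$ has a unique lift $\theta(P)\in I$.

It suffices to find such a $P$, lying also in the $\Omega_v'$, for which
\begin{equation}\label{eq:irr}
\chi(e\theta(P))\text{ has infinite order for every }\chi\in\Xi .
\end{equation}
Indeed, put $\theta=\theta(P)$, and let $H$ be the identity component of the closure of $\Z e\theta$. By \eqref{eq:irr}, no $\chi\in\Xi$ is trivial on $H$. Let $n=1+ej$ run through an infinite progression. The closure of the set of points $n\theta-\theta_0=(\theta-\theta_0)+je\theta$ contains a coset of $H$ in $\mathbb T$, so it meets the open set $J$. Hence $n\theta\in I$ for some $n$ in the progression, as required.

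\emph{Step 2: independent points.} Let $d=[k:\Q]$. To each embedding $\tau:k\to\CC$ attach a cover $x_\tau:E_\tau\to\PP^1$ over $\Qb\subset\CC$. For the chosen embedding at $v$ this is $x_v$, and for the other embedding at a complex place it is the complex conjugate of $x_v$. Put $A=\prod_\tau E_\tau$. Embed $\prod_vE_v(\CC)$ in $A(\CC)$, using $Q\mapsto(Q,\overline Q)$ at the complex places. Then
\[
\theta(P)\in A(\Qb),\qquad \Lie A(\CC)=\Lie\mathbb T\otimes_\R\CC .
\]
Let $L'\subset\CC$ be a number field containing all the $\tau(k)$, over which the covers $x_\tau$, their deck transformations and all homomorphisms between the $E_\tau$ are defined.

Put $s=2d^2|\Xi|+1$. Over $L'$, the rational $\Q$-variety $(\operatorname{Res}_{k/\Q}\PP^1)^s$ becomes $(\PP^1)^{ds}$. This has the geometrically connected Galois cover $A^s$, with group $\Gamma^{ds}$. By Hilbert's irreducibility theorem with weak approximation \cite[\S\S3.2--3.5]{Ser}, there are $P_1,\dots,P_s\in\PP^1(k)$, each lying in all our open sets, such that $\Gal(\Qb/L')$ acts transitively on the fibre above $(P_1,\dots,P_s)$. Write $\theta(P_j)=(Q_{j,\tau})_\tau$. The images under $x$ of torsion points have bounded height, so only finitely many of them are $k$-rational. We may thus assume that no $Q_{j,\tau}$ is torsion.

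We claim that no non-trivial integral combination $\sum b_j\theta(P_j)$ lies in a proper abelian subvariety of $A$. Such a subvariety is killed by a non-zero homomorphism $(u_\tau)_\tau:A\to E_{\tau'}$ for some $\tau'$. So we would have
\[
\sum_{j,\tau}b_ju_\tau(Q_{j,\tau})=0 .
\]
Choose $(j,\tau)$ with $b_ju_\tau\ne0$, and choose $\zeta\in\Gamma\setminus\{1\}$. By transitivity, some element of $\Gal(\Qb/L')$ sends $Q_{j,\tau}$ to $\zeta Q_{j,\tau}$ and fixes all the other coordinates. Applying it to the relation and subtracting gives $b_ju_\tau((\zeta-1)Q_{j,\tau})=0$. Then $Q_{j,\tau}$ is torsion, a contradiction.

\emph{Step 3: transcendence.} Suppose that \eqref{eq:irr} fails for every $P_j$. Then there is a single $\chi\in\Xi$ such that $\chi(e\theta(P_j))$ has finite order for more than $2d^2$ indices $j$. Let $V\subset\Lie A(\CC)$ be the complexification of $\Lie(\ker\chi)$. It is a hyperplane. For each of these indices, some positive multiple of $\theta(P_j)$ lies in the identity component of $\ker\chi$, and so equals $\exp y_j$ with $y_j\in V$.

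Let $A'\subsetneq A$ be the largest abelian subvariety with $\Lie A'\subset V$. Apply Theorem~\ref{thm:wal} to $A/A'$ and $V/\Lie A'$. It shows that some non-trivial integral combination of the $y_j$ lies in $\Lie A'$. Exponentiating contradicts Step 2. Hence some $P_j$ satisfies \eqref{eq:irr}.
\end{proof}

\subsection{Approximation on orbifold lines}

\begin{theorem}\label{thm:line}
Every Campana pair $(\PP^1_k,\Delta)$ with $\deg\Delta\le2$ satisfies pure approximation.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:wei} we may assume $\deg\Delta=2$. Let $(\Omega_v)$ be an $\emptyset$-condition, and choose a finite set $S\supset S_0$ with $\Omega_v\supset\cA_v$ for $v\notin S$. Take $e$ from Proposition~\ref{prop:arch}. For finite $v\in S$ take $\Omega'_v$ and $N_v$ from Lemma~\ref{lem:finite}(3), and put $N=e\prod N_v$. For each $v\notin S$ dividing $N$, let $\Omega_v'$ be the set of points which do not meet $\Supp\Delta$ modulo $v$. This set is non-empty, since the residue field has at least five elements.

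Let $P$ be the point given by Proposition~\ref{prop:arch} for these sets $\Omega_v'$. Outside $S$ it meets $\Supp\Delta$ at finitely many places, and their residue characteristics are prime to $N$. Let $M$ be a large power of the product of these characteristics. The integers $n$ with
\[
n\equiv1\pmod N,\qquad n\equiv0\pmod M
\]
form an infinite progression in $1+e\Z$. Choose $n$ in it with $\varphi_n(P)\in\Omega_v$ for all $v\mid\infty$. The point $\varphi_n(P)$ is $k$-rational by Lemma~\ref{lem:lattes}. It lies in $\Omega_v$ for finite $v\in S$ by Lemma~\ref{lem:finite}(3), and in $\cA_v$ for $v\notin S$ by Lemma~\ref{lem:finite}(1) and (2).
\end{proof}

\section{Weak approximation}\label{sec:wa}

\subsection{A fibration theorem}

Let $f:X\to B$ be a surjective morphism of smooth projective varieties with geometrically integral generic fibre. A \emph{split component} above a prime divisor $W\subset B$ is a prime divisor of $X$ which dominates $W$, has coefficient one in $f^*W$, and has geometrically integral generic fibre over $W$.

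Let $(X,\Delta)$ be a Campana pair. For general $b\in B(k)$, the components of $\Delta$ cut out reduced divisors on $X_b$ with no common component. They define a Campana pair $(X_b,\Delta_b)$.

\begin{theorem}\label{thm:fib}
In this situation, let $(B,\Delta_B)$ be a Campana pair. Assume that:
\begin{enumerate}
\item above each prime divisor $W\subset B$ there is a split component $D_W$ with $m(D_W)\le m(W)$;
\item $(B,\Delta_B)$ satisfies pure approximation;
\item $(X_b,\Delta_b)$ satisfies pure approximation for all $k$-points $b$ of a dense open subset of $B$.
\end{enumerate}
Then $(X,\Delta)$ satisfies pure approximation.
\end{theorem}

\begin{proof}
Let $Z\subset X$ be closed of codimension at least two. We first construct a closed set $Z_B\subset B$ of codimension at least two such that
\begin{equation}\label{eq:lift}
\cA_v(\Delta_B,Z_B)\subset f(\cA_v(\Delta,Z))\qquad\text{for almost all }v.
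\end{equation}

Let $\mathcal W$ be a finite set of prime divisors of $B$, containing the components of $\Delta_B$, such that $f$ is smooth with geometrically integral fibres away from their union. Let $U$ be obtained from the smooth locus of $f$ by removing $Z$ and every component of
\[
\Supp\Delta\ \cup\bigcup_{W\in\mathcal W}f^{-1}(W)
\]
other than the $D_W$ with $W\in\mathcal W$. Then
\begin{equation}\label{eq:U}
f^*W|_U=D_W|_U\quad(W\in\mathcal W),\qquad U\cap\Supp\Delta\subset\bigcup_{W\in\mathcal W}D_W .
\end{equation}

If $W\notin\mathcal W$, then $m(D_W)\le m(W)=1$, so $D_W$ has not been removed. Thus $U$ contains the generic point of $D_W$ for every $W$. It follows that the fibre of $U\to B$ above each point of codimension at most one is non-empty and geometrically integral. This condition on fibres is constructible, so it holds outside a closed set $Z_B$ of codimension at least two.

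Spread out this statement and \eqref{eq:U}. We obtain a smooth morphism of models $\mathcal U\to\mathcal B$ whose fibres are geometrically integral away from the closure of $Z_B$. Apply the Lang--Weil estimate, uniformly in this family, and then Hensel's lemma. For almost all $v$, every $b\in B(k_v)$ with $n_v(Z_B,b)=0$ lifts to some $P\in\mathcal U(\OO_v)$. By \eqref{eq:U} we have $n_v(D_W,P)=n_v(W,b)$ for $W\in\mathcal W$. Modulo $v$, the point $P$ meets neither $Z$ nor any other component of $\Delta$. Since $m(D_W)\le m(W)$, this proves \eqref{eq:lift}.

Now let $(\Omega_v)$ be a $Z$-condition. Choose a dense open set $B^\circ\subset B$ over which $f$ is smooth, (3) holds, and $Z_b=Z\cap X_b$ has codimension at least two in $X_b$. Choose $S$ so large that, for $v\notin S$, the inclusion \eqref{eq:lift} holds, its left side is non-empty, and $\Omega_v\supset\cA_v(\Delta,Z)$. For $v\in S$ the set $f(\Omega_v)\cap B^\circ(k_v)$ is non-empty and open. By (2) there is $b\in B^\circ(k)$ which lies in these sets for $v\in S$, and in $\cA_v(\Delta_B,Z_B)$ for $v\notin S$.

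Then $\Omega_v\cap X_b(k_v)$ is non-empty for every $v$. For almost all $v$ it contains $\cA_v(\Delta_b,Z_b)$. These sets form a $Z_b$-condition on the fibre, and (3) provides a rational point in all of them.
\end{proof}

Suppose now that the generic fibre of $f$ is $\PP^1_{k(B)}$, and fix a rational section. It is defined at the generic point of each prime divisor $W\subset B$. Since $X$ is regular, it passes there through a smooth point of $f$. The component of the fibre containing this point has multiplicity one. It has a smooth $k(W)$-point, so it is geometrically integral. Its closure $D_W$ is therefore a split component. We define the \emph{induced boundary} $\Delta_B$ by
\[
m(W)=m(D_W).
\]
Only finitely many of these multiplicities exceed $1$. If $f$ is a $\PP^1$-bundle, then $f^*\Delta_B$ is the vertical part of $\Delta$. Theorems~\ref{thm:line} and \ref{thm:fib} give the following.

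\begin{corollary}\label{cor:step}
Let $f:X\to B$ have generic fibre $\PP^1_{k(B)}$, and let $\Delta$ have degree at most $2$ on it. If $B$ with the induced boundary satisfies pure approximation, then so does $(X,\Delta)$.\qed
\end{corollary}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\Delta_n=\Delta$, and let $\Delta_{j-1}$ be the boundary induced by $\Delta_j$ on $X_{j-1}$. By Corollary~\ref{cor:step} and induction, it suffices to show that $\Delta_j\cdot C\le2$ for each $j$, where $C\cong\PP^1_{\kb}$ is a general geometric fibre of $f_j$.

Let $g:X\to X_j$ be the composite map, and put $Y=g^{-1}(C)$ and $\Theta=\Delta|_Y$. Since $Y$ is a general fibre of $X\to X_{j-1}$, it is smooth and connected, the pair $(Y,\Theta)$ is log canonical, and
\[
-(K_Y+\Theta)=-(K_X+\Delta)|_Y
\]
is nef. The morphism $Y\to C$ has connected fibres.

The curve $C$ meets $\Supp\Delta_j$ transversally at smooth points. Let $c$ be one of them, lying on the component $W$. Applying $W\mapsto D_W$ repeatedly gives a prime divisor $D\subset X$ which dominates $W$ and has $m(D)=m(W)$. Since $C$ is general, the fibre of $D\to W$ above $c$ has dimension $n-j=\dim Y-1$. So $g^{-1}(c)$ contains a prime divisor of $Y$ whose coefficient in $\Theta$ is at least $1-1/m(W)$. This forces $t_c\le1/m(W)$. Theorem~\ref{thm:cbf} now gives
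\[
\Delta_j\cdot C\le\sum_{c\in C}(1-t_c)\le2 .
\]
Campana weak approximation follows by Remark~\ref{rem:CWA}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
The surface $\PP^1\times\PP^1$ is a tower. On a blow-up of $\PP^2$, projection from one of the centres is a morphism to $\PP^1$ with generic fibre a projective line. Every rational surface over $\kb$ other than $\PP^2$ has a birational morphism to a Hirzebruch surface, so it becomes a tower over a finite extension of $k$. In each case Theorem~\ref{A} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $X$ be the complete flag variety of $G$. For each simple root $\alpha$ there is a Zariski locally trivial $\PP^1$-bundle $\pi_\alpha:X\to G/P_\alpha$, with fibre class $\ell_\alpha$ and $-K_X\cdot\ell_\alpha=2$. Every effective divisor on $X$ is nef. If it is non-zero, it is positive on some $\ell_\alpha$.

The projection $X\to G/P$ is Zariski locally trivial, and it either contracts a curve of class $\ell_\alpha$ or maps it isomorphically to a translate of a Schubert line. By Lemma~\ref{lem:descent}, it suffices to treat pairs $(X,\Delta)$ with $\Delta\cdot\ell_\alpha\le2$ for all $\alpha$. We use induction on the number of components of $\Delta$.

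Suppose that $\Delta=0$, and let $Z\subset X$ have codimension at least two. Let $\beta:X'\to X$ be the Bott--Samelson morphism of a reduced word for the longest element of the Weyl group. It is birational, and $X'$ is a tower. So $(X',0)$ satisfies pure approximation by Corollary~\ref{cor:step}. By Kleiman's transversality theorem and the Zariski density of $G(k)$, there is $\gamma\in G(k)$ such that $(\gamma\circ\beta)^{-1}(Z)$ has codimension at least two. Lemma~\ref{lem:descent} gives approximation off $Z$.

Suppose that $\Delta\ne0$, and choose $\alpha$ with $\Delta\cdot\ell_\alpha>0$. The vertical part of $\Delta$ has the form $\pi_\alpha^*\Delta_\alpha$, and it has fewer components than $\Delta$. By induction $(X,\pi_\alpha^*\Delta_\alpha)$ satisfies pure approximation. By Lemma~\ref{lem:descent} so does $(G/P_\alpha,\Delta_\alpha)$. By Corollary~\ref{cor:step} so does $(X,\Delta)$.
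\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
For $I\subset\{1,\dots,n\}$, let $p_I$ be the projection to $(\PP^1)^I$. Let $p_I^*\Delta_I$ be the part of $\Delta$ formed by the components pulled back along $p_I$. Then $((\PP^1)^I,\Delta_I)$ is a Campana orbifold, and it is the orbifold base of the smooth morphism $p_I$.

Let $I$ be non-empty. Since $((\PP^1)^n,\Delta)$ is special, $K_{(\PP^1)^I}+\Delta_I$ is not ample. So there is $i\in I$ such that $\Delta_I$ has degree at most $2$ on the fibres of the projection forgetting the $i$-th factor. The boundary induced on the base of that projection is $\Delta_{I\setminus\{i\}}$. The theorem follows from Corollary~\ref{cor:step} by induction on $|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Take the $H_i$ to be coordinate hyperplanes. We construct birational toric morphisms $g_j:B_j\to\PP^j$, starting from a point $B_0$. The blow-up of $\PP^j$ at a torus-fixed point is a $\PP^1$-bundle over $\PP^{j-1}$, and $B_j$ is its pullback along $g_{j-1}$. For $j=n$ we take the fixed point to be $o$.

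Give every toric divisor of $B_{n-1}$ multiplicity $m$. Each bundle $B_j\to B_{j-1}$ has exactly two horizontal toric divisors. Hence this pair satisfies pure approximation by Corollary~\ref{cor:step}.

On $B_n$, give multiplicity $m$ to the vertical toric divisors and to the section $g_n^{-1}(o)$. Let $D$ be a component of $\Delta'$. Since $o\notin D$, the divisor $g_n^{-1}(D)$ is finite over $B_{n-1}$, so it is the strict transform of $D$. Give it multiplicity $m(D)$. The resulting boundary has degree
\[
\Bigl(1-\frac1m\Bigr)+\deg\Delta'\le2
\]
on the fibres of $B_n\to B_{n-1}$. It therefore satisfies pure approximation by Corollary~\ref{cor:step}.

Let $Z$ be the union of the singular loci of the components of $\Delta'$. Then $g_n^{-1}(Z)$ is nowhere dense in $g_n^{-1}(\Supp\Delta')$, so it has codimension at least two. Every component of $g_n^{-1}(H_i)$ has multiplicity $m\ge m_i$. Lemma~\ref{lem:descent} and Remark~\ref{rem:CWA} complete the proof.
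\end{proof}

\end{document}
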